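\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}

\newcommand{\clen}{{\rm clen}}
\newcommand{\xlen}{{\rm xlen}}
\newcommand{\vlen}{{\rm vlen}}
\newcommand{\rlen}{{\rm rlen}}
\newcommand{\elen}{{\rm elen}}
\newcommand{\erate}{{\cal E}}
\newcommand{\rrate}{{\cal R}}
\newcommand{\Ex}{\mathbf{E}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{contentlemma}[theorem]{{\bf Content Lemma}}
\newtheorem{survlemma}[theorem]{{\bf Survival Lemma}}
\newtheorem{phasecor}[theorem]{{\bf Phase Corollary}}
\newtheorem{stablemma}[theorem]{{\bf Stabilization Lemma}}
\newtheorem{layerlemma}[theorem]{{\bf Layer Lemma}}
\newtheorem{coretheorem}[theorem]{{\bf Core Theorem}}
\newtheorem{unitheorem}[theorem]{{\bf Uniform Failures Exact Repair Theorem}}
\newtheorem{poitheorem}[theorem]{{\bf Poisson Failures Exact Repair Theorem}}
\newtheorem{captheorem}[theorem]{{\bf Exact Repair Capacity Theorem}}
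\newtheorem{liqtheorem}[theorem]{{\bf Liquid Repairer Theorem}}
\newtheorem{multicor}[theorem]{{\bf Multiple Repair Corollary}}

\begin{document}

\title{The capacity of distributed storage\\ with exact repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distributed storage system holds source data on $N$ nodes of $\clen$ bits each. Random node failures erase bits at rate $\erate$, and a repairer reads from the nodes at rate $\rrate$ to keep the source data recoverable. Conventional systems use {\em exact repair}: each node is assigned a share of a fixed code, and it only ever holds data derived from that share.

We prove that, for every value of $\rrate/\erate$, the source data capacity with exact repair approaches $c \cdot N \cdot \clen$ as $N$ grows, where $c$ solves
\begin{equation}
\label{fundamental eq}
c = \frac{\rrate}{\erate} \cdot \ln \frac{1}{c}.
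\end{equation}
Repair may be lazy, partial, and shared among many failed nodes. The converse holds for arbitrary nonlinear codes when read requests do not depend on the data, and for linear codes with arbitrary requests. The basic liquid repairer of Luby et al.\ attains the capacity.

For large $\rrate$, Equation~\eqref{fundamental eq} gives $c \approx 1-\erate/\rrate$, whereas Luby showed that unrestricted repairers attain $1-\erate/(2\rrate)$. Thus, at small storage overhead, the price of exact repair is a factor of two in read rate.
\end{abstract}

\begin{IEEEkeywords}
distributed storage, capacity, exact repair, lazy repair, regenerating codes, liquid systems, information inequalities.
\end{IEEEkeywords}

\section{Overview of practical systems}
\label{practical sec}

\IEEEPARstart{M}{ost} storage systems protect their data in the same way. An erasure code is applied once, space is reserved for each fragment it produces, and a fragment lost to a node failure is sooner or later rebuilt as it was. This is {\em exact repair}. It describes replication, Reed-Solomon codes, local reconstruction codes~\cite{Gopalan12} and exact regenerating codes, all of which react to each failure promptly. It also describes liquid systems~\cite{Liquid}, which use long codes and let losses accumulate before repairing them.

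Let the storage overhead $\beta$ be the fraction of the raw capacity in excess of the source data, let $\erate$ be the rate at which failures erase capacity, and let $\rrate$ be the rate at which the repairer reads. Parity groups of size $1/\beta$ need $\rrate/\erate = (1-\beta)/\beta$. Minimum storage regenerating codes~\cite{Dimakis10} need about $1/\beta$. A large liquid system with Poisson failures needs~\cite{LubyRich}
\begin{equation}
\label{liquid eq}
\frac{\rrate}{\erate} = \frac{1-\beta}{\ln \frac{1}{1-\beta}}.
\end{equation}
For small $\beta$, these three unrelated designs all arrive at $\rrate \approx \erate/\beta$.

Luby~\cite{Luby16}, \cite{Luby21} introduced a model that covers every repairer, and proved that, asymptotically and for $\beta<1/2$,
\begin{equation}
\label{luby eq}
\frac{\rrate}{\erate} \ge \frac{1-\beta}{\ln \frac{1}{1-2\beta}}.
\end{equation}
This is about half as large. It is matched as $\beta \to 0$ by the advanced liquid repairers of~\cite{Luby16}, \cite{LubyRich} and by functional regenerating codes~\cite{Dimakis10}, but these keep changing what a node is meant to hold. This leaves open how well a conventional system can do. A better code, combined with lazy repair and computation at the nodes, might conceivably recover the factor of two.

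We show that Equation~\eqref{liquid eq} is a lower bound for exact repair at every $\beta$ between $0$ and $1$. The basic liquid repairer is therefore optimal. The bound covers every code if read requests are independent of the data, as is assumed throughout the theory of regenerating codes, and it covers every exact repairer in Luby's model if the code is linear. The one case it does not cover is a nonlinear code combined with data-dependent requests.

Cut-set arguments cannot give such a bound, since they apply equally to repairers that are not exact. The converses known for exact repair, of which the closest is Tian's recent theorem for nonlinear codes~\cite{Tian26}, assume that a failed node is restored completely before the next failure. They yield $(1-\beta)/\beta$, and liquid systems read less than that.

The proof has two parts. Section~\ref{phase sec} shows that a repairer which reads little must touch, by reading or writing, many stored bits for each bit of information it reads. This remains true after any side information about the source data is revealed. Section~\ref{core sec} shows that a fixed code of high rate does not permit this. It splits an arbitrary code into layers of increasing rate, and bounds the ratio of bits touched to information read within each layer.

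\section{Distributed storage model}
\label{model sec}

We use the model of~\cite{Luby16}, restated in a form suited to entropy arguments, and add to it a definition of exact repair.

\subsection{Architecture}

The source data $X$ is uniform on $\{0,1\}^{\xlen}$. There are $N \ge 2$ nodes, each holding $\clen$ bits, and
\[ \xlen = (1-\beta) \cdot N \cdot \clen. \]
The repairer has $\vlen$ bits of reliable memory. A storer sets the initial contents of the nodes and of the memory as a function of $X$. At some later time, a recoverer estimates $X$ from the nodes, the memory and the failure sequence.

\subsection{Failures}

A failure sequence consists of a {\em timing sequence} and an {\em identifier sequence}, and is independent of $X$. Failure $i$ sets the content of the identified node to zeroes, and the repairer is told at once. {\em Step} $i$ begins with failure $i$ and ends just before failure $i+1$.

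For {\em uniform failures}, the timing sequence is arbitrary and fixed, and the identifiers are independent and uniform. Put $q = 1-1/N$. The only property we use is
\begin{equation}
\label{hazard eq}
\Pr[\,\mbox{failure $i$ spares node $j$} \mid \mbox{earlier failures}\,] = q.
\end{equation}
For {\em Poisson failures}, each node fails independently at rate $\lambda$, and $\erate = \lambda \cdot N \cdot \clen$. Given their timing sequence, Poisson failures are uniform failures.

\subsection{Repairer}

Each step consists of finitely many {\em exchanges} between the repairer and a node. The repairer sends a {\em request}, computed from its memory and the failure sequence so far. From the request and its content, the node computes a {\em response} and its new content. The request determines the length of the response. The repairer then updates its memory. Only the bits of responses are counted as read.

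Reads, writes and the local computations of~\cite{Luby16} are all exchanges, since a request can carry data to be written or a copy of the whole memory. By inserting empty exchanges, we may assume that in every step the nodes are addressed in cyclic order for a fixed number of rounds. As in~\cite{Luby16}, we treat deterministic repairers. Random bits can be fixed along with the timing sequence.

\subsection{Exact repair}

A {\em code} is a list $W = (W_1,\ldots,W_N)$ of functions of $X$, each at most $\clen$ bits long. We call $W_j$ the {\em share} of node $j$. A repairer is {\em exact} if there is a code such that, for every failure sequence, the content of each node $j$ just before each failure is a function of $W_j$.

A node may thus hold all of its share, none of it, or any function of it. Nothing says when a failed node is repaired, whether the repair is ever completed, which nodes help, or how many nodes are repaired together.

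An exact repairer is {\em admissible} if at least one of the following holds.
\begin{itemize}
\item It is {\em oblivious}: for every failure sequence, every request sent to node $j$ is a function of $W_j$. This is the case when read requests depend only on the failure sequence and only parts of $W_j$ are written to node $j$. The code is arbitrary.
\item It is {\em linearly coded}: each $W_j$ is a linear function of $X$ over ${\rm GF}(2)$. This includes linear codes over ${\rm GF}(2^m)$. Requests, responses and the repairer's computations may be nonlinear and may depend on all data read so far.
\end{itemize}

\subsection{Applying the lower bounds to real systems}
\label{real sec}

Our proofs use only Equation~\eqref{hazard eq} and the total size of the shares. They do not need a failure to erase just one node. They therefore apply, with the appropriate $q$, when a failure takes out a uniformly chosen rack.

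They also apply to systems that rebuild a fragment on a different node from the one that lost it. Regard each stored fragment as a node of the model, assigned to one physical node at a time. Suppose the assignment depends only on earlier failures, and each response is computed from a single fragment. Then Equation~\eqref{hazard eq} holds for every fragment, and the lower bounds hold with the total size of all the fragments in place of $N \cdot \clen$. What limits such a system is the rate of its code, however the fragments are placed.

\subsection{Practical parameters example}
\label{example sec}

Following~\cite{Luby16}, we take as an example $N = 10^5$, $\clen = 10^{16}$ and $\vlen = 10^{13}$. The asymptotic results assume only that $\vlen/(N \cdot \clen) \to 0$.

\section{Analyzing repairers in phases}
\label{phase sec}

Fix an exact repairer, a timing sequence, and positive integers $L$ and $S$. Divide the first $SL$ steps into $S$ {\em phases} of $L$ steps each. A node survives a phase with probability
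\[ Q = q^L. \]
Let $V_s$ be the memory and $C_{s,j}$ the content of node $j$ at the end of phase $s$, where $s=0$ means just before the first failure. Write $C_s$ for the list of all $C_{s,j}$.

The {\em transcript} $\Pi_s$ consists of $V_{s-1}$ and all the responses in phase $s$. The {\em view} $\Pi_{s,j}$ is the sequence of requests to, and responses from, node $j$ in phase $s$. Once the identifier sequence is fixed, all of these are functions of $X$, and $\Pi_s$ determines $V_s$ and every $\Pi_{s,j}$.

{\em Side information} is any finite random variable $Y$ jointly distributed with $X$, such that $(X,Y)$ is independent of the failures. Entropies are always computed with the identifier sequence fixed, and $\Ex$ then averages over the identifier sequence. Define
\begin{align*}
A(Y) &= \sum_j H(W_j \mid Y), \\
B(Y) &= H(W \mid Y), \\
U_s(Y) &= \sum_j \Ex H(C_{s,j} \mid Y), \\
\Gamma_s(Y) &= \Ex H(\Pi_s \mid Y), \\
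\Theta_s(Y) &= \sum_j \Ex I(W_j ; \Pi_{s,j} \mid Y).
\end{align*}
Let $\Gamma(Y)$ and $\Theta(Y)$ be the sums of $\Gamma_s(Y)$ and $\Theta_s(Y)$ over $s = 1,\ldots,S$. We write $A$, $B$, $\Gamma$ for the values at constant $Y$. Informally, $A$ is the size of the code and $B$ the information it carries, while $\Gamma(Y)$ counts the information read and $\Theta(Y)$ counts the stored bits touched.

Let $\rlen$ be the expected number of bits read in the $S$ phases. Given $V_{s-1}$, the concatenated responses of phase $s$ form a prefix-free string, so
\begin{equation}
\label{rlen eq}
\Gamma \le \rlen + S \cdot \vlen.
\end{equation}

Suppose that the recoverer, run at some time after phase $S$, errs with probability at most $\epsilon$. Its output is a function of $(V_s,C_s)$ and the failure sequence, so by Fano's inequality
\begin{equation}
\label{fano eq}
\Ex H(X \mid V_s, C_s) \le 1 + \epsilon \cdot \xlen
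\end{equation}
for $s = 0,\ldots,S$. We collect the small terms in
\[ \elen = \vlen + 1 + \epsilon \cdot \xlen. \]
Since $W$ is a function of $X$ and $C_{s,j}$ is a function of $W_j$, Inequality~\eqref{fano eq} gives
\begin{gather}
\xlen - \elen \le B \le \xlen, \label{B eq} \\
B(Y) - \elen \le U_s(Y) \le A(Y). \label{U eq}
\end{gather}

The first lemma says that the contents of the nodes decay by a factor $Q$ in each phase, and are replenished only by the excess of bits touched over information read.

\vspace{0.1in}
\begin{contentlemma}
\label{content lemma}
For any side information $Y$ and $1 \le s \le S$,
\[ U_s(Y) \le Q \, U_{s-1}(Y) + \Theta_s(Y) - Q\,\Gamma_s(Y) + \vlen. \]
\end{contentlemma}
\begin{IEEEproof}
Every entropy and mutual information in this proof is conditioned on $Y$. Fix the identifier sequence. For a message in the view $\Pi_{s,j}$, let ``past'' denote the part of that view which precedes it. Put
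\begin{align*}
r_j &= \sum_{\text{responses } b} H(b \mid \text{past}), \\
w_j &= \sum_{\text{requests } a} I(W_j ; a \mid \text{past}).
\end{align*}
A response is determined by its past and $C_{s-1,j}$, hence by its past and $W_j$. The chain rule therefore gives
\begin{equation}
\label{rw eq}
I(W_j ; \Pi_{s,j}) = r_j + w_j.
\end{equation}
The past of a response is determined by $V_{s-1}$ and the earlier responses of all nodes in the phase, so
\begin{equation}
\label{transcript eq}
H(\Pi_s) \le \vlen + \sum_j r_j.
\end{equation}

Suppose node $j$ survives the phase. Then $C_{s,j}$ is a function of $(C_{s-1,j},\Pi_{s,j})$ and also of $W_j$, so
\[ H(C_{s,j} \mid C_{s-1,j}) \le I(W_j ; \Pi_{s,j} \mid C_{s-1,j}). \]
Expand the right side by the chain rule. The responses contribute zero. A request $a$ contributes at most $I(W_j; a \mid \text{past})$, because $C_{s-1,j}$ is a function of $W_j$. Hence $H(C_{s,j}) \le H(C_{s-1,j}) + w_j$.

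Suppose instead that node $j$ fails during the phase. Then $C_{s,j}$ is a function of $\Pi_{s,j}$ and also of $W_j$, so $H(C_{s,j}) \le r_j + w_j$ by Equation~\eqref{rw eq}.

Let $f_j$ be the indicator that node $j$ fails during the phase. In both cases,
\[ H(C_{s,j}) \le (1-f_j) \, H(C_{s-1,j}) + w_j + f_j \, r_j. \]
The first term on the right has expectation $Q \, \Ex H(C_{s-1,j})$. For the last term, consider the contribution to $r_j$ of a response in step $i$. It depends only on the failures up to $i$. It is zero if node $j$ has already failed in this phase, since the response is then determined by its past. Otherwise, the conditional probability that node $j$ fails later in the phase is at most $1-Q$. Thus $\Ex [f_j r_j] \le (1-Q) \, \Ex r_j$.

Summing over $j$ and using Equation~\eqref{rw eq},
\[ U_s(Y) \le Q\,U_{s-1}(Y) + \Theta_s(Y) - Q \sum_j \Ex r_j. \]
Inequality~\eqref{transcript eq} completes the proof.
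\end{IEEEproof}

\vspace{0.1in}
The second lemma rests on the idea behind the Compression Lemma of~\cite{Luby16}: information survives only if it is read before its node fails. A bit that is read soon is charged to $\Gamma$. A bit that is read late is charged to $U_s$, at a discount, since it had to survive until then.

\vspace{0.1in}
\begin{survlemma}
\label{survival lemma}
For any side information $Y$, any integer $D \ge 1$ and $0 \le s \le S-D$,
\begin{multline*}
B(Y) \le \elen + Q^D \, U_s(Y) \\
+ \sum_{g=1}^{D} \left(1-Q^{D-g+1}\right) \Gamma_{s+g}(Y).
\end{multline*}
\end{survlemma}
\begin{IEEEproof}
Again everything is conditioned on $Y$. Number the steps of phases $s+1,\ldots,s+D$ from $1$ to $m = DL$. Let $u_{j,i}$ be the entropy of $C_{s,j}$ given the requests and responses of node $j$ in steps $1,\ldots,i$. Let $\chi_{j,i}$ be the indicator that node $j$ does not fail in these steps. Both depend only on the failures up to step $i$, and $u_{j,i}$ is nonincreasing in $i$. Put
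\[ z_i = \sum_j \chi_{j,i} \, (u_{j,i-1} - u_{j,i}), \qquad z^* = \sum_j \chi_{j,m} \, u_{j,m}. \]
By Equation~\eqref{hazard eq}, $\Ex[\chi_{j,i} u_{j,i-1}] = q \, \Ex[\chi_{j,i-1} u_{j,i-1}]$. The following sum therefore telescopes:
\begin{equation}
\label{telescope eq}
\sum_{i=1}^m q^{-i} \, \Ex z_i + Q^{-D} \, \Ex z^* = U_s(Y).
\end{equation}

Let $k_g$ be the entropy of $\Pi_{s+g}$ given $V_s$ and $\Pi_{s+1},\ldots,\Pi_{s+g-1}$. These determine $V_{s+g-1}$, so $k_g$ is a sum over the responses of phase $s+g$. The term for a response of node $j$ in step $i$ is at most the entropy of that response given the earlier requests and responses of node $j$ since step $1$. If $\chi_{j,i} = 0$, this entropy is zero. If $\chi_{j,i}=1$, the response is determined by those messages and $C_{s,j}$, so this entropy equals the drop that the response causes in the conditional entropy of $C_{s,j}$. Hence
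\[ k_g \le \sum_{i=(g-1)L+1}^{gL} z_i. \]
For $i$ in this range, $Q^{D-g+1} \le Q^D q^{-i}$. Also $\Ex k_g \le \Gamma_{s+g}(Y)$. Splitting $k_g$ into two parts,
\begin{multline}
\label{split eq}
\Ex k_g \le \left(1-Q^{D-g+1}\right) \Gamma_{s+g}(Y) \\
+ Q^D \sum_{i=(g-1)L+1}^{gL} q^{-i} \, \Ex z_i.
\end{multline}

The final content $C_{s+D,j}$ is determined by the requests to node $j$, together with $C_{s,j}$ if $\chi_{j,m}=1$. So, given $V_s$ and the $D$ transcripts, $(V_{s+D},C_{s+D})$ has entropy at most $z^*$. With Inequality~\eqref{fano eq},
\[ B(Y) \le H(X \mid Y) \le \elen + \sum_{g=1}^D \Ex k_g + \Ex z^*. \]
Substitute Inequality~\eqref{split eq} and apply Equation~\eqref{telescope eq}.
\end{IEEEproof}

\vspace{0.1in}
\begin{phasecor}
\label{phase cor}
Let $1 \le D \le S$, and put
\begin{gather*}
\kappa = Q^D, \qquad p = (1-Q) D - Q, \\
G = (1-Q)(S-D+1) + \kappa.
\end{gather*}
For any side information $Y$,
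\[ G \, B(Y) - \kappa A(Y) \le p \, \Gamma(Y) + \kappa \, \Theta(Y) + 3 S \cdot \elen. \]
\end{phasecor}
\begin{IEEEproof}
Let $a = \sum_{g=1}^D (1-Q^g)$. Summing Survival Lemma~\ref{survival lemma} over $s = 0,\ldots,S-D$,
\[ (S-D+1)(B(Y) - \elen) \le a\,\Gamma(Y) + \kappa \sum_{s=0}^{S-1} U_s(Y). \]
Summing Content Lemma~\ref{content lemma} over $s = 1,\ldots,S$, and bounding $U_0(Y) - U_S(Y)$ by Inequality~\eqref{U eq},
\begin{multline*}
(1-Q) \sum_{s=0}^{S-1} U_s(Y) \le A(Y) - B(Y) + \elen \\
+ \Theta(Y) - Q\,\Gamma(Y) + S \cdot \vlen.
\end{multline*}
Multiply the first inequality by $1-Q$ and substitute the second. The coefficient of $\Gamma(Y)$ is $(1-Q)a - Q\kappa = p$. The small terms add up to $G \cdot \elen + \kappa S \cdot \vlen$, which is at most $3S \cdot \elen$.
\end{IEEEproof}

\section{Core lower bounds}
\label{core sec}

This section makes no reference to time or to failures. We are given a finite random variable $X$, and functions $W_1,\ldots,W_N$ of $X$ with $H(W)>0$. We are also given a finite family of transcripts, each with a nonnegative weight. A transcript $\Pi$ is a function of $X$, and its views $\Pi_1,\ldots,\Pi_N$ are functions of $\Pi$. Define $A(Y)$ and $B(Y)$ as before, and let $\Gamma(Y)$ and $\Theta(Y)$ be the weighted sums over the family of
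\[ H(\Pi \mid Y) \qquad \mbox{and} \qquad \sum_j I(W_j ; \Pi_j \mid Y). \]
We assume that one of the following holds.
\begin{description}
\item[(O)] For every transcript and every $j$, the view $\Pi_j$ is a function of $W_j$.
\item[(L)] $X$ is uniform on a vector space over ${\rm GF}(2)$, and each $W_j$ is linear in $X$.
\end{description}
In Section~\ref{phase sec} there is one transcript for each phase and each identifier sequence, weighted by the probability of that sequence. An oblivious repairer satisfies (O), and a linearly coded repairer satisfies (L).

Call $Y$ {\em $\ell$-stable} if, for every finite random variable $Z$ jointly distributed with $(X,Y)$,
\begin{equation}
\label{stable eq}
\sum_j I(W_j ; Z \mid Y) \le \ell \cdot I(W ; Z \mid Y).
\end{equation}
Informally, once $Y$ is known, no part of the code has rate below $1/\ell$. Equivalently, further conditioning cannot decrease $A(Y) - \ell B(Y)$.

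If constant $Y$ were stable for $\ell = A/B$, taking $Z = \Pi$ would give $\Theta \le (A/B) \cdot \Gamma$, and Phase Corollary~\ref{phase cor} would bound $\Gamma$ at once. In general a code mixes parts of different rates, and for a nonlinear code these parts need not be subcodes. We separate them by conditioning.

\vspace{0.1in}
\begin{stablemma}
\label{stab lemma}
For any $Y$ and $\ell \ge 1$, there is an $\ell$-stable $Y'$ that determines $Y$ and satisfies
\[ A(Y') - \ell B(Y') \le A(Y) - \ell B(Y). \]
In case (L), if $Y$ is a linear function of $W$ then $Y'$ can be chosen to be one as well.
\end{stablemma}
\begin{IEEEproof}
For a distribution $P$ of $W$, let $\Lambda(P)$ be the value of $\sum_j H(W_j) - \ell H(W)$ under $P$. Then $A(Y) - \ell B(Y)$ is the average of $\Lambda$ over the conditional distributions of $W$ given $Y$.

The function $\Lambda$ is continuous on a simplex, so the convex hull of its graph is compact. Among all ways of writing a given $P$ as a finite mixture, one therefore minimizes the average of $\Lambda$. Choose such a mixture for each conditional distribution of $W$ given $Y$, and let $Y'$ consist of $Y$ and the index of the mixture component. Conditioning on $Y$ alone, or on $(Y',Z)$, gives other mixtures, and these are no better. This proves the first statement.

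In case (L), given $Y$, the codeword $W$ is uniform on a coset of a fixed subspace $K$. Note that $\Lambda$ is invariant under translation. Let $P$ minimize $\Lambda$ among all distributions on $K$. Let $T$ and $T'$ be independent with distribution $P$, and let $\Sigma = T+T'$. Then
\begin{align*}
2H(T) &= H(\Sigma) + H(T \mid \Sigma), \\
2H(T_j) &= H(\Sigma_j) + H(T_j \mid \Sigma_j) \ge H(\Sigma_j) + H(T_j \mid \Sigma).
\end{align*}
So $2\Lambda(P)$ is at least $\Lambda(P * P)$ plus an average of values of $\Lambda$ at distributions on $K$. It follows that $P * P$ is also a minimizer.

Each such convolution squares the Fourier coefficients. Under iteration they converge to the indicator of the group of characters that are constant on the support of $P$. The limiting distribution is uniform on a subspace $K' \subseteq K$, and by continuity it is a minimizer.

Let $Y'$ be the coset of $K'$ that contains $W$. Every conditional distribution given $Y'$ attains the minimum of $\Lambda$. Every conditional distribution given $Y$, or given $(Y',Z)$, is supported on a coset of $K$, and so does no better.
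\end{IEEEproof}

\vspace{0.1in}
The next lemma is the key step. Stability limits the ratio of bits touched to information read not only in total, but separately within each layer of further side information.

\vspace{0.1in}
\begin{layerlemma}
\label{layer lemma}
Let $Y$ be $\ell$-stable and let $Y'$ determine $Y$. In case (L), suppose both are linear functions of $X$. Then
\[ \Theta(Y) - \Theta(Y') \le \ell \cdot \bigl( \Gamma(Y) - \Gamma(Y') \bigr). \]
\end{layerlemma}
\begin{IEEEproof}
It is enough to treat one transcript $\Pi$. Put
\[ \delta_j = I(W_j ; \Pi_j \mid Y) - I(W_j ; \Pi_j \mid Y'). \]
We must show that $\sum_j \delta_j \le \ell \cdot I(\Pi ; Y' \mid Y)$. By Inequality~\eqref{stable eq}, it suffices to construct a $Z$ with
\begin{equation}
\label{witness eq}
\delta_j \le I(W_j ; Z \mid Y), \quad I(W;Z \mid Y) \le I(\Pi ; Y' \mid Y).
\end{equation}

In case (O), draw $Z$ from the conditional distribution of $Y'$ given $(\Pi,Y)$, using fresh randomness. Then $(\Pi,Y,Z)$ is distributed as $(\Pi,Y,Y')$. The view $\Pi_j$ is a function of $W_j$ and also of $\Pi$, so
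\[ \delta_j = I(\Pi_j ; Y' \mid Y) = I(\Pi_j ; Z \mid Y) \le I(W_j ; Z \mid Y). \]
By data processing,
\[ I(W;Z \mid Y) \le I(\Pi;Z \mid Y) = I(\Pi;Y' \mid Y). \]

In case (L), we copy in the other direction. Draw $Z$ from the conditional distribution of $\Pi$ given $Y'$, so that $(Y',Z)$ is distributed as $(Y',\Pi)$. By data processing,
\[ I(W;Z \mid Y) \le I(Y';Z \mid Y) = I(Y';\Pi \mid Y). \]
Let $K_j$ list the values of all linear functionals of $X$ that can be computed both from $(W_j,Y)$ and from $Y'$. Then $K_j$ determines $Y$. By the dimension formula for a sum of two subspaces, $W_j$ and $Y'$ are independent given $K_j$. Hence
\begin{align*}
I(W_j;\Pi_j \mid Y) &= I(K_j;\Pi_j \mid Y) + I(W_j;\Pi_j \mid K_j) \\
&\le I(K_j;\Pi \mid Y) + I(W_j;\Pi_j,Y' \mid K_j) \\
&= I(K_j;\Pi \mid Y) + I(W_j;\Pi_j \mid Y').
\end{align*}
Since $K_j$ is a function of $Y'$ and also of $(W_j,Y)$,
\[ \delta_j \le I(K_j;\Pi \mid Y) = I(K_j;Z \mid Y) \le I(W_j;Z \mid Y). \]
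Thus Inequalities~\eqref{witness eq} hold in both cases.
\end{IEEEproof}

\vspace{0.1in}
\begin{coretheorem}
\label{core theorem}
Assume (O) or (L). Let $g_1$, $g_2$, $p$, $\kappa$, $M$ be real numbers with $\kappa > 0$, $p+\kappa>0$ and $g_1 \kappa \ge g_2 p$. Suppose that every side information $Y$ satisfies
\begin{equation}
\label{hyp eq}
g_1 B(Y) + g_2 A(Y) \le p\,\Gamma(Y) + \kappa\,\Theta(Y) + M.
\end{equation}
Then
\[ \Gamma \ge B \cdot \frac{g_1 B + g_2 A}{p B + \kappa A} - \frac{M}{p+\kappa}. \]
\end{coretheorem}
\begin{IEEEproof}
Fix an integer $n \ge 1$. Let $\eta = (N-1)/n$ and $\ell_i = N - i\eta$ for $i = 0,\ldots,n$, so that $\ell_n = 1$. Let $Y_0$ be constant. It is $\ell_0$-stable because $I(W_j;Z) \le I(W;Z)$. For $i = 1,\ldots,n$, obtain an $\ell_i$-stable $Y_i$ from $Y_{i-1}$ by Stabilization Lemma~\ref{stab lemma}, choosing it linear in case (L). Let $Y_{n+1} = (Y_n,X)$. All four quantities $A$, $B$, $\Gamma$, $\Theta$ vanish at $Y_{n+1}$.

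For $i = 0,\ldots,n$, let $a_i$, $b_i$, $\gamma_i$ be the decreases in $A$, $B$, $\Gamma$ from $Y_i$ to $Y_{i+1}$. They are nonnegative, and they sum to $A$, $B$, $\Gamma$ respectively. Stability of $Y_i$ gives $a_i \le \ell_i b_i$. The choice of $Y_{i+1}$ gives $a_i \ge \ell_{i+1} b_i$ for $i<n$, and $a_n = A(Y_n) \ge B(Y_n) = b_n$. Thus
\begin{equation}
\label{slope eq}
|a_i - \ell_i b_i| \le \eta \, b_i.
\end{equation}

Let $F_i = p\,\Gamma(Y_i) + \kappa\,\Theta(Y_i)$. By Layer Lemma~\ref{layer lemma},
\[ F_i - F_{i+1} \le (p + \kappa \ell_i) \, \gamma_i. \]
Put $\theta_i = 1/(p+\kappa \ell_i)$ and $\theta_{-1} = 0$. The $\theta_i$ increase with $i$, up to $\theta_n = 1/(p+\kappa)$. Sum by parts, apply Inequality~\eqref{hyp eq} to each $Y_i$, and sum by parts again:
\begin{align*}
\Gamma &\ge \sum_{i=0}^n \theta_i \, (F_i - F_{i+1}) = \sum_{i=0}^n (\theta_i - \theta_{i-1}) \, F_i \\
&\ge \sum_{i=0}^n (\theta_i - \theta_{i-1}) \bigl( g_1 B(Y_i) + g_2 A(Y_i) - M \bigr) \\
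&= \sum_{i=0}^n \theta_i \, (g_1 b_i + g_2 a_i) - \theta_n M.
\end{align*}

Let $\phi(\ell) = (g_1 + g_2 \ell)/(p + \kappa \ell)$. This is convex on $[1,N]$, because
\[ \phi''(\ell) = \frac{2\kappa \, (g_1 \kappa - g_2 p)}{(p+\kappa \ell)^3} \ge 0. \]
Let $\bar\ell = \sum_i b_i \ell_i / B$. By Inequality~\eqref{slope eq} and Jensen's inequality,
\[ \Gamma \ge B \, \phi(\bar\ell) - \eta \, |g_2| \, \theta_n B - \theta_n M. \]
Inequality~\eqref{slope eq} also gives $|\bar\ell - A/B| \le \eta$. Letting $n \to \infty$ proves the theorem.
\end{IEEEproof}

\section{Main lower bounds}
\label{main sec}

\subsection{Uniform failures lower bound}

The following bound holds for every finite system. It says, roughly, that the repairer must read as much as the entire source data in the time it takes for a fraction $\beta$ of the nodes to fail.

\vspace{0.1in}
\begin{unitheorem}
\label{uniform theorem}
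Consider an admissible repairer and uniform failures with any timing sequence. Let $L$, $D$, $S$ be positive integers. Suppose that at some time after the first $SL$ steps the recoverer errs with probability at most $\epsilon$, and let $\elen = \vlen + 1 + \epsilon \cdot \xlen$. If
\begin{equation}
\label{D eq}
\left(1-\frac{1}{N}\right)^{LD} N \cdot \clen \le \xlen - \elen,
\end{equation}
then the expected number of bits read in the first $SL$ steps satisfies
\[ \rlen \ge \left( \frac{S}{D+1} - 2 \right) \xlen - 5 S \left(1+\frac{N}{L}\right) \elen. \]
\end{unitheorem}
\begin{IEEEproof}
The claim is trivial if $S<D$, so let $S \ge D$ and take $\kappa$, $p$, $G$ from Phase Corollary~\ref{phase cor}. Since $Q - Q^D \le (D-1)(1-Q)$,
\begin{align*}
p + \kappa &\ge 1-Q, \\
G + p &\ge (1-Q)(S-D+2).
\end{align*}
By Inequalities~\eqref{B eq} and~\eqref{D eq}, $B>0$ and $\kappa A \le B$.

Core Theorem~\ref{core theorem} therefore applies with $g_1 = G$, $g_2 = -\kappa$ and $M = 3S \cdot \elen$. Its conclusion implies
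\[ \Gamma \ge \frac{(G+p) \, B}{p + \kappa A/B} - B - \frac{3S \cdot \elen}{1-Q}. \]
The denominator $p+\kappa A/B$ is positive and at most $p+1 = (1-Q)(D+1)$. Hence
\[ \Gamma \ge \left( \frac{S}{D+1} - 2 \right) B - \frac{3S \cdot \elen}{1-Q}. \]
Replacing $B$ by $\xlen$ costs at most $S \cdot \elen$, by Inequality~\eqref{B eq}. Replacing $\Gamma$ by $\rlen$ costs at most the same, by Inequality~\eqref{rlen eq}. Finally, $Q \le 1/(1+L/N)$, so $1/(1-Q) \le 1+N/L$.
\end{IEEEproof}

\vspace{0.1in}
Take the parameters of Section~\ref{example sec} with $\beta = 0.1$, $\epsilon = 10^{-9}$, $L = 100$ and $D = 106$. Apart from the one-time term $2 \cdot \xlen$, an admissible repairer must read at least $8.35 \cdot \clen$ bits per failure. The limiting value from Equation~\eqref{liquid eq} is $8.54 \cdot \clen$. By comparison, Inequality~\eqref{luby eq} gives $4.03 \cdot \clen$, and the advanced liquid repairer of~\cite{Luby16} reads about $6 \cdot \clen$.

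Since the storer is arbitrary, the theorem can be applied to any stretch of failures, conditioned on the earlier ones. The term $2 \cdot \xlen$ is negligible as soon as $S \gg D$. So the code needs to stay fixed only over stretches that are long compared with $N \ln \frac{1}{1-\beta}$ failures, and occasional re-encoding does not evade the bound.

\subsection{Poisson failures lower bound}

Consider a sequence of systems with Poisson failures, each run until some time $t$. Call the sequence {\em reliable} if
\[ N \to \infty, \qquad \frac{\vlen}{N \cdot \clen} \to 0, \qquad \lambda t \to \infty, \]
and the probability that the recoverer errs at time $t$ tends to zero. Let $\rrate$ be the expected number of bits read up to time $t$, divided by $t$.

\vspace{0.1in}
\begin{poitheorem}
\label{poisson theorem}
Fix $0<\beta<1$. Every reliable sequence of systems with admissible repairers and $\xlen \ge (1-\beta) \cdot N \cdot \clen$ satisfies
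\[ \liminf \frac{\rrate}{\erate} \ge \frac{1-\beta}{\ln \frac{1}{1-\beta}}. \]
\end{poitheorem}
\begin{IEEEproof}
Let $d = \ln \frac{1}{1-\beta}$ and fix $0<\delta<1$. Put
\[ L = \lceil \delta N \rceil, \quad D = \left\lceil \frac{d}{\delta} \right\rceil + 1, \quad S = \left\lfloor \frac{(1-\delta) \lambda N t}{L} \right\rfloor. \]
Let $\epsilon_0 \to 0$ be the error probability of the recoverer. Call a timing sequence {\em good} if it has more than $SL$ failures before time $t$ and the error probability conditioned on it is at most $\epsilon = \sqrt{\epsilon_0}$. The number of failures before time $t$ is Poisson with mean $\lambda N t$. By this and Markov's inequality, the timing sequence is good with probability $1-o(1)$.

We have $\elen/\xlen \to 0$ and
\[ (1-1/N)^{LD} \le e^{-\delta D} \le (1-\beta) \, e^{-\delta}, \]
so Inequality~\eqref{D eq} eventually holds. Moreover $S \to \infty$, while $D$ and $N/L$ stay bounded. For every good timing sequence, Theorem~\ref{uniform theorem} thus gives
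\[ \rlen \ge (1-o(1)) \, \frac{S \cdot \xlen}{D+1}, \]
where the $o(1)$ does not depend on the timing sequence. Now $S = (1-o(1))(1-\delta)\lambda t/\delta$ and $\delta(D+1) \le d+3\delta$. Averaging over timing sequences and using $\lambda \cdot \xlen \ge (1-\beta)\,\erate$,
\[ \liminf \frac{\rrate}{\erate} \ge \frac{(1-\delta)(1-\beta)}{d+3\delta}. \]
Let $\delta \to 0$.
\end{IEEEproof}

\subsection{Source data capacity with exact repair}

For $\rho>0$, let $c(\rho)$ be the supremum of all $c$ for which there is a reliable sequence of systems with admissible repairers, $\xlen \ge c \cdot N \cdot \clen$, and $\limsup \rrate/\erate \le \rho$.

\vspace{0.1in}
\begin{captheorem}
\label{capacity theorem}
For every $\rho>0$, $c(\rho)$ is the unique solution in $(0,1)$ of
\[ c = \rho \cdot \ln \frac{1}{c}. \]
\end{captheorem}
\begin{IEEEproof}
The function $c/\ln(1/c)$ increases continuously from $0$ to $\infty$ on $(0,1)$, so there is a unique solution. Theorem~\ref{poisson theorem}, with $\beta = 1-c$, excludes every larger value of $c$. Every smaller value is achieved by Liquid Repairer Theorem~\ref{liquid theorem} below, with $\eta$ small and $t = e^{\eta^2 N}/\lambda$.
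\end{IEEEproof}

\vspace{0.1in}
This is Equation~\eqref{fundamental eq}. As $\rho$ grows, $c(\rho) = 1 - 1/\rho + O(1/\rho^2)$.

\section{Liquid repairer}
\label{liquid sec}

The matching repairer is that of~\cite{Liquid}, and its limiting read rate is computed in~\cite{LubyRich}. We include a short analysis to keep the paper self-contained.

\vspace{0.1in}
\begin{liqtheorem}
\label{liquid theorem}
Let $1 \le k<N$ and $\eta>0$ satisfy $k/N + \eta<1$, and let $\clen$ be a multiple of $N \lceil \log_2 N \rceil$. Define $\Delta$ by $e^{-\lambda \Delta} = k/N+\eta$. There is an exact repairer, both oblivious and linearly coded, with $\xlen = k \cdot \clen$ and $\vlen = O(\clen)$, that reads at evenly spaced times at a rate
\[ \rrate \le \frac{k/N}{\ln \frac{1}{k/N+\eta}} \cdot \erate. \]
With Poisson failures, the source data is recoverable at all times up to $t$, except with probability at most $N (1+t/\Delta) \, e^{-2\eta^2 N}$.
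\end{liqtheorem}
\begin{IEEEproof}
Split the source data into $N$ objects, each made of $k$ fragments of $\clen/N$ bits. Extend each object to $N$ fragments by a Reed-Solomon code in characteristic two. The share $W_j$ consists of fragment $j$ of every object, and the storer writes all the shares.

The repairer visits the objects in cyclic order, one every $\Delta/N$ units of time. If at least $k$ fragments of the object remain, it reads $k$ of them, decodes the object, and writes each missing fragment back to its node. Otherwise it does nothing. Which fragments remain depends only on the failure sequence, so the repairer is exact and oblivious. It reads at most $k \cdot \clen$ bits in each cycle of length $\Delta$, which is the stated rate.

Consider a visit to an object. The number of nodes that have not failed since the previous visit to it, or since time $0$, is binomial with $N$ trials and success probability at least $k/N+\eta$. By Hoeffding's inequality~\cite{Hoeffding}, it is less than $k$ with probability at most $e^{-2\eta^2 N}$. If this happens at none of the at most $N(1+t/\Delta)$ visits up to time $t+\Delta$, then every object has at least $k$ fragments at all times up to $t$.
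\end{IEEEproof}

\section{Related work}
\label{related sec}

\subsection{System level bounds}

The model, the notion of source data capacity and Inequality~\eqref{luby eq} are due to Luby~\cite{Luby16}, \cite{Luby21}. His bound applies to all repairers and holds with high probability. Ours applies to admissible repairers and bounds the expected amount read. In return it is tight at every $\beta$. Elishco and Barg~\cite{Elishco} also study Poisson failures, using minimum cuts, for functional repair over links of unequal bandwidth.

Luby and Richardson~\cite{LubyRich} trace the factor of two lost by the basic liquid repairer to the space reserved for fragments that are currently missing, and they design repairers that reuse this space. Our results show that some such departure from a fixed, fully provisioned code is necessary. The advanced liquid repairer of~\cite{Luby16} draws its fragments from a code of rate about $(1-\beta)/(1+\beta)$, whose fragments would not all fit in the system at once. For a code of this rate, the version of our bound in Section~\ref{real sec} gives $\rrate \approx \erate/(2\beta)$, in agreement with~\cite{Luby16}.

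\subsection{Exact regenerating codes}

In the framework of Dimakis et al.~\cite{Dimakis10}, one node fails at a time and is restored at once. Shah et al.~\cite{Shah12} showed that exact repair cannot attain most interior points of the functional tradeoff, and Tian~\cite{Tian14} proved the first gap that persists in the limit. The case closest to ours has all $N-1$ surviving nodes as helpers and requires recovery from any $N-1$ nodes. It was solved for linear codes in~\cite{Prakash15}, \cite{Elyasi15}, \cite{Duursma}, and recently for all codes by Tian~\cite{Tian26}. The optimal tradeoff is piecewise linear, and its corners lie on the curve where $\clen \cdot (1-\beta)/\beta$ bits are read per failure.

Tian's proof orders the nodes, bounds the messages sent to each failed node by the nodes before it, and then repeats this with the order reversed. A lazy repairer writes to many nodes from the same reads, and does not divide its reads in this way. Core Theorem~\ref{core theorem} needs no ordering. For example, it gives the following bound for centralized repair of several nodes, a setting studied in~\cite{Rawat}, \cite{Zorgui}.

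\vspace{0.1in}
\begin{multicor}
\label{multi cor}
Let $W$ be any code that determines $X$. Let $J$ be a random set that contains each node with probability $h/N > 0$. Suppose that, for each value of $J$, the shares of the nodes in $J$ can be computed from messages of total length at most $\gamma$, one from each node outside $J$ and each a function of its sender's share. Then $\beta > 0$ and
\[ \gamma \ge h \cdot \clen \cdot \frac{1-\beta}{\beta}. \]
\end{multicor}
\begin{IEEEproof}
For each value of $J$, weighted by its probability, let $\Pi$ be the list of messages. Let $\Pi_j$ be $W_j$ if $j \in J$, and the message of node $j$ otherwise. Then (O) holds and $\Gamma \le \gamma$. By subadditivity of entropy, $\Theta(Y) \ge \Gamma(Y) + (h/N) A(Y)$ for every $Y$. So Inequality~\eqref{hyp eq} holds with $g_1 = M = 0$, $g_2 = h/N$, $\kappa = 1$ and $p = \eta-1$, for any $0<\eta<1$. Core Theorem~\ref{core theorem} gives
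\[ \gamma \ge \frac{h}{N} \cdot \frac{A B}{A - (1-\eta) B}. \]
The right side decreases in $A$. Substitute $A \le N \cdot \clen$ and $B = \xlen$, and let $\eta \to 0$.
\end{IEEEproof}

\vspace{0.1in}
For $h=1$ this agrees with~\cite{Tian26} at the corners and is slightly weaker between them. When $J$ is uniform over the parts of an equal partition, it also follows from~\cite{Tian26} by merging nodes. It is tight for an MDS code when $J$ has size $\beta N$.

\subsection{Sources of the method}

Conditional copies of random variables go back to Zhang and Yeung~\cite{ZhangYeung}. Tian~\cite{Tian26} applied them to exact repair, together with the observation that repair identities survive conditioning on side information. We use both ideas, with different copies.

Inequality~\eqref{stable eq} is the mutual information form of a hypercontractive, or Brascamp-Lieb, inequality~\cite{Carlen}, \cite{Nair14}. The chain $Y_0,Y_1,\ldots$ imitates the Harder-Narasimhan filtration~\cite{HN}. The linear case of Stabilization Lemma~\ref{stab lemma} is a form of the known fact that subgroups are extremal for Brascamp-Lieb inequalities on finite abelian groups~\cite{Christ}, \cite{Bennett}. Its proof by convolution follows~\cite{Bennett} and the doubling method of~\cite{GengNair}.

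\section{Future work}

Section~\ref{phase sec} applies to every exact repairer. Admissibility is needed only for Layer Lemma~\ref{layer lemma}, and we do not know whether a nonlinear code with data-dependent requests can beat Equation~\eqref{liquid eq}.

Our converse assumes that the error probability tends to zero. A strong converse, showing that a repairer which reads too little loses the source data with probability tending to one, would complete the analogy with~\cite{Luby16}.

Real nodes have failure rates that vary with age and from one batch to the next. Equation~\eqref{hazard eq} then fails, and it is not clear that cyclic repair remains the best exact strategy.

\section{Conclusions}

For admissible repairers, the source data capacity with exact repair is given at every read rate by Equation~\eqref{fundamental eq}, and a Reed-Solomon code with cyclic lazy repair achieves it. The factor of two between conventional systems and Luby's lower bound is a consequence of reserving space for a fixed code.

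\end{document}
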